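\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Semi-Metric Diversity Maximization via Single Swaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghadiri, Santiago and Shepherd proved that a $\sigma$-semi-metric diversity function can be maximized over a matroid to within a factor $\Omega(1/\sigma^{3/2})$. Their proof solves a multilinear relaxation and takes the better of two roundings. We give a one-page proof of a stronger statement: ordinary single-swap local search is a deterministic polytime $\frac{1}{2\sigma}$-approximation for every matroid. The analysis uses the standard exchange bijection between two bases and one sum of triangle inequalities. For each fixed $\sigma$, the ratio matches the known hardness bound under the exponential time hypothesis.
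\end{abstract}

\section{Introduction}

Local search gives a $\frac12$-approximation for choosing an independent set of a matroid with the largest sum of pairwise distances in a metric \cite{AMT,BLY}. Many measures of dissimilarity obey the triangle inequality only up to a factor, and one would like to know how much this factor costs.

Let $A\ge 0$ be a symmetric $n\times n$ matrix with zero diagonal. It is a \emph{$\sigma$-semi-metric} if
\begin{equation}\label{eq:tri}
A(u,v)\le \sigma\bigl(A(u,w)+A(v,w)\bigr)\qquad\text{for all }u,v,w\in[n].
\end{equation}
Taking $w=v$ shows that $\sigma\ge1$ unless $A=0$, so we assume $\sigma\ge 1$. Given also a vector $b\ge0$, the associated \emph{diversity function} is
\[
f(S)=\frac12\sum_{u,v\in S}A(u,v)+\sum_{v\in S}b(v).
\]
The problem is to maximize $f$ over the independent sets of a matroid $\M$ on $[n]$, given by an independence oracle.

The main application of the one-sided smoothness framework of Ghadiri, Santiago and Shepherd is an $\Omega(1/\sigma^{3/2})$-approximation for this problem, improving to $\Omega(1/\sigma)$ for uniform matroids \cite[Theorem~4]{GSS}. Their proof has four parts: a jump-start continuous greedy process, its discretization, a rounding by quadratic coverages, and a modified swap rounding. They show that the fractional step and the rounding step are each tight, and suggest that the exponent $3/2$ may be tight too.

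We show that all four parts can be dropped, and that the correct exponent is $1$.

\section{Our Results}

\textbf{Discrete approximation.} Our main result (Theorem~\ref{thm:main}) is a deterministic polytime $\frac{1}{2\sigma}$-approximation for every matroid. It implies both claims of \cite[Theorem~4]{GSS}. The algorithm starts at any base and repeatedly makes the best single swap. On a matroid of rank $r$, the ratio is already $0.43/\sigma$ after $r$ swaps. The proof is in Section~\ref{sec:discrete}. Its only outside ingredients are Hall's theorem and basic facts about matroid circuits.

\medskip\noindent
\textbf{Hardness.} The ratio $\frac1{2\sigma}$ meets the hardness bound of \cite{GSS}, and our analysis of local search is tight for every $\sigma\geq1$ and $r\ge3$; see Section~\ref{sec:hardness}.

\medskip\noindent
\textbf{Fractional approximation.} The main result uses no relaxation. The two guarantees for continuous greedy in \cite[Theorems~1 and~2]{GSS} are of separate interest, and Appendix~\ref{app:frac} derives both in one short argument. That appendix condenses the original reasoning, and we claim no new idea there. We neither use nor reprove the discretization and rounding theorems of \cite{GSS}.

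\section{Related Work}\label{sec:related}

We begin with the earlier bounds. For a cardinality constraint, a $\frac12$-approximation for metrics is due to Hassin, Rubinstein and Tamir \cite{HRT}, and the ratio $\frac1{2\sigma}$ is known for semi-metrics \cite{Syd,AG}. For general matroids, the best ratio we know of is $\Omega(1/\sigma^{3/2})$. Its simplest previous proof known to us is a second one by Ghadiri, Santiago and Shepherd \cite{GSS2}, which applies to a wider class of set functions. It bounds the loss of local search by $O(\sigma+\sigma^2/r)$ through a Taylor expansion of the multilinear extension. It then builds a second solution from a maximum weight bipartite matching, and balances the two guarantees. Our proof needs no extension, no second solution and no balancing.

The closest argument to ours is the metric analysis of Borodin, Lee and Ye \cite{BLY}, which Abbasi Zadeh and Ghadiri \cite{AG} adapted to obtain the ratio $\frac{1}{2\sigma^2}$. The idea of summing triangle inequalities over triples of distinct indices comes from there (see \cite[Lemma~4]{AG}). They compare the current base $S$ with an optimum $O$, and sum only over elements of $S\setminus O$ and $O\setminus S$. This sum is empty when $|S\setminus O|=2$. That case is handled separately by chaining two triangle inequalities, which is where the second factor of $\sigma$ arises. Our observation is that the sum should run over all $r$ positions, including those of $S\cap O$. The case distinction then disappears, and the extra factor goes with it.

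We take the best-swap rule and the geometric convergence argument from Cevallos, Eisenbrand and Zenklusen \cite{CEZ}, who study distances of negative type. They also keep the common elements in the exchange bijection, but they bound the distances between matched elements as an error term. These distances never enter our calculation.

\section{Discrete Approximation}\label{sec:discrete}

\subsection{Notations}

We write $S-s+e$ for $(S\setminus\{s\})\cup\{e\}$, and allow $e=s$. We split the objective as $f=d+b$, where $d(S)=\frac12\sum_{u,v\in S}A(u,v)$ and $b(S)=\sum_{v\in S}b(v)$. The rank of $\M$ is $r$ and the optimum value is $\OPT$. Since $f$ is monotone, $\OPT$ is attained at a base.

\subsection{A Key Property of Semi-Metric Diversity}

The first lemma is Brualdi's exchange theorem \cite{Bru}. We include its standard proof.

\begin{lemma}\label{lem:exchange}
Any two bases can be listed as $S=\{s_1,\dots,s_r\}$ and $O=\{o_1,\dots,o_r\}$ so that $S_i:=S-s_i+o_i$ is a base for every $i$.
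\end{lemma}

\begin{proof}
For $o\in O$, let $N(o)$ be the set of $s\in S$ for which $S-s+o$ is a base. If $o\in S$, then $N(o)=\{o\}$. Otherwise $N(o)+o$ is the unique circuit in $S+o$. In both cases $N(o)$ spans $o$. Hence each $Y\subseteq O$ is an independent set spanned by $\bigcup_{o\in Y}N(o)$, so this union has at least $|Y|$ elements. Hall's theorem gives distinct elements $s_i\in N(o_i)$.
\end{proof}

The next lemma is the heart of the proof. It says that a random one of these $r$ swaps makes progress whenever $f(S)<f(O)/(2\sigma)$.

\begin{lemma}\label{lem:key}
If $r\ge3$, then the bases in Lemma~\ref{lem:exchange} satisfy
\[
\sum_{i=1}^r f(S_i)\;\ge\;(r-2)f(S)+\frac{f(O)}{\sigma}.
\]
\end{lemma}

\begin{proof}
Let $X=\sum_{i\ne k}A(o_i,s_k)$, summed over ordered pairs $(i,k)$. Since $S_i$ is a base, $o_i\notin S-s_i$. Each pair of elements of $S$ lies in $r-2$ of the sets $S-s_i$, and each single element lies in $r-1$ of them. Therefore
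\begin{equation}\label{eq:count}
\sum_{i=1}^r f(S_i)=(r-2)\,d(S)+(r-1)\,b(S)+X+b(O).
\end{equation}
Now add up the inequalities
\[
A(o_i,o_j)\le\sigma\bigl(A(o_i,s_k)+A(o_j,s_k)\bigr)
\]
over all ordered triples $(i,j,k)$ of distinct indices in $[r]$. Each of the three terms depends on two indices, and the remaining index has $r-2$ choices. The result is
\[
2(r-2)\,d(O)\le 2(r-2)\,\sigma X,
\]
so $X\ge d(O)/\sigma$. Substituting this in \eqref{eq:count}, and using $b\ge0$ and $\sigma\ge1$, gives the lemma.
\end{proof}

\subsection{Local Search and $\sigma$-Semi-Metrics}

The algorithm does not need to know $\sigma$.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\textbf{Algorithm 1: Best-Swap Local Search}

\smallskip
Start with any base $S$. Repeat $T$ times: replace $S$ by a base of largest $f$-value among those of the form $S-s+e$, with $s\in S$ and $e\in[n]$. Return $S$.
\end{minipage}}
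\end{center}

\begin{theorem}\label{thm:main}
Let $f$ be a $\sigma$-semi-metric diversity function and $\M$ a matroid of rank $r\ge3$. Algorithm~1 uses $O(nrT)$ arithmetic operations and independence queries for $T\geq 1$, and its output satisfies
\begin{equation}\label{eq:main}
f(S)\;\ge\;\bigl(1-e^{-2T/r}\bigr)\frac{\OPT}{2\sigma}.
\end{equation}
In particular, $T=r$ gives $f(S)\ge 0.43\,\OPT/\sigma$. Moreover, for rational $A$ and $b$ and a matroid of any rank, the problem has a deterministic polytime $\frac1{2\sigma}$-approximation.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:key} to the current base $S$ and an optimal base $O$. The next base $S'$ is at least as good as the average of $S_1,\dots,S_r$. Hence $f(S')\ge(1-\frac2r)f(S)+\frac{\OPT}{\sigma r}$, that is,
\[
\OPT-2\sigma f(S')\;\le\;\Bigl(1-\frac2r\Bigr)\bigl(\OPT-2\sigma f(S)\bigr).
\]
Initially $\OPT-2\sigma f(S)\le\OPT$. After $T$ iterations it is therefore at most $(1-2/r)^T\OPT\le e^{-2T/r}\OPT$, which proves \eqref{eq:main}. A first base is found with $n$ queries. Each iteration examines at most $nr$ swaps, and each swap is evaluated in constant time once the sums $\sum_{s\in S}A(e,s)$ have been computed for all $e$.

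It remains to prove the last statement. If $r\le2$, enumerate all independent sets. Otherwise scale $A$ and $b$ to integers, let $W\ge1$ bound their entries, and take $T=\lceil r\ln(2rW)\rceil$. This is polynomial in the input length. Since $\OPT\le r^2W$, inequality \eqref{eq:main} gives $\OPT-2\sigma f(S)\le\frac1{4W}$. We may assume that $\sigma\ge1$ is as small as \eqref{eq:tri} allows, so it is a fraction with denominator $q\le2W$. Then $\OPT-2\sigma f(S)$ is an integer multiple of $1/q$ that is smaller than $1/q$. Hence it is at most $0$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:key} and inequality \eqref{eq:main} remain true if $b$ is replaced by a non-negative monotone submodular function $g$, which is the setting of \cite{AG}. It suffices to check the standard inequality $\sum_i g(S_i)\ge(r-2)g(S)+g(O)$ (cf.\ \cite{FNW,BLY}). This is the sum of $\sum_i g(S-s_i)\ge(r-1)g(S)$ and
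\[
\sum_i\bigl(g(S_i)-g(S-s_i)\bigr)\ge\sum_i\bigl(g(S+o_i)-g(S)\bigr)\ge g(S\cup O)-g(S)\ge g(O)-g(S).
\]
\end{remark}

\section{Hardness}\label{sec:hardness}

Assume the exponential time hypothesis, and fix $\sigma\ge1$ and $\epsilon\in(0,1)$. Then no polytime algorithm achieves the ratio $\frac1{2\sigma-\epsilon}$, even under a cardinality constraint. This is \cite[Theorem~7]{GSS}, which rests on Manurangsi's hardness result for densest $k$-subgraph \cite{Man}. So Theorem~\ref{thm:main} is best possible, and general matroids are no harder to approximate than uniform ones. There is no conflict with the integrality gap examples of \cite{GSS}, since we never compare against a fractional optimum.

The analysis of Algorithm~1 is also tight unconditionally. Take the uniform matroid of rank $r$ on two disjoint $r$-sets $S$ and $O$, with $b=0$. Give distance $2\sigma$ to the pairs inside $O$, and distance $1$ to all other pairs. This is a $\sigma$-semi-metric. Every swap from $S$ leaves the value at $\binom r2$, so the algorithm may stay at $S$, while $f(O)=2\sigma\binom r2$.

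\section{Conclusion}

Under the exponential time hypothesis, the approximability of $\sigma$-semi-metric diversity over a matroid is exactly $\frac1{2\sigma}$ for each fixed $\sigma$, and the basic local search attains it. Our count uses the pairwise form of $f$. It would be interesting to know whether a loss linear in the parameter is also possible for the second-order submodular, meta-submodular functions of \cite{GSS2}.

\appendix
\section{Appendix: Jump-Start Continuous Greedy}\label{app:frac}

Nothing above depends on this appendix. Here $\sigma\ge0$, and $F:[0,1]^n\to\mathbb{R}_{\ge0}$ is a monotone $C^2$ function that is \emph{one-sided $\sigma$-smooth}:
\[
\tfrac12\,u^T\nabla^2F(x)\,u\le\sigma\,\frac{\|u\|_1}{\|x\|_1}\,u^T\nabla F(x)\qquad\text{for }u\ge0,\ x\ne0.
\]
Let $P\subseteq[0,1]^n$ be a downward-closed polytope. Let $v^*$ maximize $\|v\|_1$ over $P$, and let $v(x)$ maximize $v^T\nabla F(x)$ over $P$. For $\alpha\in[0,1)$, the jump-start variant \cite{GSS} of continuous greedy \cite{Von} follows an absolutely continuous path with $x(0)=\alpha v^*$ and $x'(t)=(1-\alpha)v(x(t))$ almost everywhere.

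The following theorem contains \cite[Theorems~1 and~2]{GSS}. For matroid polytopes, a different algorithm improves the constant in its first bound \cite{PA}.

\begin{theorem}
We have $x(1)\in P$ and $F(x(1))\ge(1-e^{-(1-\alpha)/K})\max_P F$, where $K=(1+1/\alpha)^{2\sigma}$. If the third-order partial derivatives of $F$ are non-positive, the same holds with $K=1+\sigma/\alpha$; for $\alpha=\frac12$ the ratio is then $1-e^{-1/(4\sigma+2)}$. For $\alpha=0$, read $K=1$ if $\sigma=0$, and $K=\infty$ otherwise.
\end{theorem}

\begin{proof}
Each $x(t)$ is a convex combination of points of $P$, since $0\in P$. Fix $x=x(t)$ and a maximizer $x^*$ of $F$ on $P$. Put $u=(x^*-x)\vee0\in P$ and $\varphi(s)=F(x+su)$ for $s\in[0,1]$. Then $\varphi'\ge0$, $\varphi(1)\ge F(x^*)$ and $\|x+su\|_1\ge(\alpha+s)\|u\|_1$. Smoothness therefore gives
\[
(\alpha+s)\,\varphi''(s)\le2\sigma\,\varphi'(s).
\]
Suppose $\alpha>0$. Then $(\alpha+s)^{-2\sigma}\varphi'(s)$ is non-increasing, so $\varphi'(s)\le(1+1/\alpha)^{2\sigma}\varphi'(0)$. Under the third-order assumption $\varphi'$ is concave, so $\varphi'(s)\le\varphi'(0)+s\varphi''(0)\le(1+2\sigma s/\alpha)\varphi'(0)$. If $\alpha=\sigma=0$, then $\varphi'(s)\le\varphi'(0)$, and if $\alpha=0<\sigma$ the claimed bound is trivial. Integrating over $s\in[0,1]$ gives, in each nontrivial case,
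\[
F(x^*)-F(x)\le K\varphi'(0)\le K\,v(x)^T\nabla F(x).
\]
Thus $D(t)=F(x^*)-F(x(t))$ satisfies $D'\le-(1-\alpha)D/K$ almost everywhere. Since $D(0)\le F(x^*)$, we get $D(1)\le e^{-(1-\alpha)/K}F(x^*)$.
\end{proof}

\end{document}
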